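\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\TC}{\mathrm{TC}}
\allowdisplaybreaks

\begin{document}

\title{Multi-Message Private Information Retrieval:\\ An Asymptotically Tight Converse for Arbitrary Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the private retrieval of $P$ out of $M$ messages from $N$ replicated, non-colluding databases. The sum capacity $C_s^P$ is known if $P\geq \frac M2$ or if $P$ divides $M$. In the other cases, the known bounds show that it exceeds $1-\frac1N$ by a term of order $N^{-M/P}$, but they disagree on the coefficient of this term, however large $M$ is. We determine the coefficient. For every $N\geq2$, we prove that
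\[
C_s^P=\frac{1-\frac1N}{1-(1+o(1))N^{-M/P}}\qquad\text{as } \frac MP\to\infty,
\]
uniformly in $P$. The $o(1)$ term is zero if $P$ divides $M$ and positive otherwise. The converse holds for all schemes, linear or not, and also when a vanishing probability of error is allowed. It implies that, for fixed $P$ and $N$, the scheme of Banawan and Ulukus attains the optimal coefficient while their upper bound does not. The proof uses conditionally independent copies of messages to obtain an infinite family of entropy inequalities that every near-optimal scheme must approximately satisfy.
\end{abstract}

\section{Introduction}

Private information retrieval (PIR) lets a user read an entry of a replicated library without telling any single database which entry it is \cite{Chor}. When the entries are long, the download dominates the cost, and a scheme is judged by the number of wanted symbols per downloaded symbol. Sun and Jafar \cite{SJ} showed that the best value, for one message out of $M$ and $N$ databases, is $\frac{1-1/N}{1-N^{-M}}$.

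Banawan and Ulukus \cite{BU} formulated the multi-message problem (MPIR), in which $P$ messages are retrieved together and their index set is kept private. They proved that the sum capacity satisfies
\begin{align}\label{BUbound}
C_s^P\leq \bar R_s=\left(\frac{1-N^{-\lfloor M/P\rfloor}}{1-\frac1N}+\frac{f}{N^{\lfloor M/P\rfloor}}\right)^{-1},\qquad f=\frac MP-\left\lfloor\frac MP\right\rfloor,
\end{align}
with equality if $P\geq\frac M2$ or if $P$ divides $M$. For the remaining parameters, they gave a scheme based on sums of symbols, whose rate is below $\bar R_s$.

Later work has improved the schemes. \cite{WHS22,WHS25} reduce the message size when $N-1$ is a multiple of $P$. \cite{HWS} optimizes the number of sums of each size by linear programming, which raises the rate for $M=5$, $P=2$, $N=2$ from $\frac{17}{28}$ to $\frac{82}{135}$. The case $P\geq\frac M2$ has been extended to colluding databases and to coded storage \cite{ZG,SZ}. \cite{IH} treats restricted families of demands; for the full family its converse reduces to (\ref{BUbound}), and it lists the tightness of this bound as open. We know of no published upper bound below (\ref{BUbound}).

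The rate $1-\frac1N$ is achievable for every library size, so the quantity at stake is the gain over $1-\frac1N$. All the bounds above place this gain at order $N^{-M/P}$. However, when $f\neq0$, the gain allowed by (\ref{BUbound}) exceeds the gain of the schemes in \cite{BU,HWS} by a factor that does not tend to one as $M$ grows. For $P=2$ and large odd $M$, this factor is about $\frac12(\sqrt N+1/\sqrt N)$.

In this paper, we remove this factor by proving a new converse. As $\frac MP\to\infty$, MPIR behaves like single-message PIR with $\frac MP+o(1)$ messages, whether or not $\frac MP$ is an integer. We assume nothing about the form of the answers. The recursion behind (\ref{BUbound}) conditions on $P$ messages at a time, and so it only compares entropies within one residue class modulo $P$. Our task is to compare different residue classes. We do this by conditioning on two groups of messages, one of which is replaced by a conditionally independent copy. This operation preserves the structure of a near-optimal scheme, and it amplifies any difference between residue classes. Repeating it would eventually make a mutual information negative.

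Conditionally independent copies were introduced by Zhang and Yeung \cite{ZY} to prove non-Shannon inequalities. Our Lemma~\ref{lem:avg} is in the style of the families of such inequalities in \cite{MMRV,Matus}. Tian \cite{Tian} used copies of messages in PIR, under the name of pseudo messages, to bound the storage cost. Our Lemma~\ref{lem:rigid} is the classical second-moment argument for exchangeable sequences \cite[Chapter~VII]{Feller}.

Our result is asymptotic. It does not give the exact capacity at any fixed parameters left open in \cite{BU}, and the proof gives no usable rate of convergence.

\section{Problem Formulation}

We use the model of \cite{BU}. Each of $N\geq2$ databases stores the messages $W_1,\ldots,W_M$. These are independent and uniform on $\mathbb F_q^L$, so that $H(W_i)=L$ in $q$-ary units. The length $L$ and the field size $q$ may be as large as we wish. For $S\subseteq\{1,\ldots,M\}$, we write $W_S=(W_i)_{i\in S}$.

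To retrieve $W_\cp$, where $|\cp|=P$, the user draws discrete queries $Q_{1:N}^{[\cp]}$ independently of the messages. Database $n$ returns an answer $A_n^{[\cp]}$, which is an arbitrary function of $Q_n^{[\cp]}$ and $W_{1:M}$. The privacy constraint is that, for each $n$, the distribution of $Q_n^{[\cp]}$ does not depend on $\cp$. The reliability constraint is
\begin{align}\label{reliab}
H\big(W_\cp\,|\,A_{1:N}^{[\cp]},Q_{1:N}^{[\cp]}\big)=0 .
\end{align}
The sum rate is $PL/\sum_n H(A_n^{[\cp]})$, and the sum capacity $C_s^P$ is its supremum over all schemes. Our converse charges only $\sum_nH(A_n^{[\cp]}|Q_n^{[\cp]})$ for the download, and our scheme pays for every downloaded symbol. Hence, the results hold under each of the usual ways of measuring the download.

\section{Main Results and Discussions}

Our main result bounds the sum capacity from both sides by the single-message formula, evaluated at the real number $\frac MP$.

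\begin{theorem}\label{thm}
Fix $N\geq2$. For every $\delta>0$, there is a number $\mu_0=\mu_0(N,\delta)$ such that, for all $M$ and $P$ with $\frac MP\geq\mu_0$,
\begin{align}\label{main}
\frac{1-\frac1N}{1-N^{-M/P}}\;\leq\; C_s^P\;\leq\;\frac{1-\frac1N}{1-(1+\delta)N^{-M/P}} .
\end{align}
The lower bound holds for all $M\geq P$, and it is strict whenever $P$ does not divide $M$.
\end{theorem}

The upper bound is the new part, and it is proved in Section~\ref{sec:conv}. The lower bound can be extracted from the linear program of \cite{HWS}; we give a direct proof in Section~\ref{sec:ach}. Its strictness shows that $\delta$ cannot be taken to be zero.

To compare rates, we define the \emph{gain coefficient} $\kappa(R)$ of a rate $R$ by
\begin{align}\label{kappa}
R=\frac{1-\frac1N}{1-\kappa(R)\,N^{-M/P}} .
\end{align}
Theorem~\ref{thm} says that $\kappa(C_s^P)\to1$ as $\frac MP\to\infty$. Equivalently,
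\begin{align}
C_s^P=1-\frac1N+(1+o(1))\left(1-\frac1N\right)N^{-M/P}.
\end{align}
The next two corollaries apply this to the two bounds of \cite{BU}.

\begin{corollary}\label{cor1}
The upper bound (\ref{BUbound}) has $\kappa(\bar R_s)=N^f\big(1-f+\frac fN\big)$, which exceeds $1$ for $0<f<1$. Consequently, for fixed $P$ and $N$, we have $C_s^P<\bar R_s$ for all sufficiently large $M$ not divisible by $P$, and $\bar R_s$ overstates the gain by the factor $(1+o(1))\kappa(\bar R_s)$.
\end{corollary}

\begin{proof}
Multiplying $1/\bar R_s$ by $1-\frac1N$ gives $1-N^{-\lfloor M/P\rfloor}(1-f+\frac fN)$, which yields the formula. Strict convexity of $f\mapsto N^{-f}$ gives $1-f+\frac fN>N^{-f}$ for $0<f<1$. For fixed $P$, only finitely many values of $f$ occur, so Theorem~\ref{thm} applies with a single $\delta$.
\end{proof}

At $f=\frac12$, the factor is about $1.06$ for $N=2$, it is $\frac54$ for $N=4$, and it is unbounded in $N$. Since (\ref{BUbound}) is tight for $1<\frac MP<2$ at every $M$, the condition $\frac MP\to\infty$ in Theorem~\ref{thm} cannot be weakened to $M\to\infty$.

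\begin{corollary}\label{cor2}
For fixed $P$ and $N$, the rate $\underline R_s$ achieved in \cite[Theorem~2]{BU} satisfies $\kappa(\underline R_s)\to1$ as $M\to\infty$. Hence, no scheme improves its gain by a constant factor for large $M$.
\end{corollary}

\begin{proof}
Let $\omega_1=1,\omega_2,\ldots,\omega_P$ be the $P$th roots of unity, and let $r_i=\omega_i/(N^{1/P}-\omega_i)$. The rate in question is
\begin{align}
\underline R_s=\frac{\sum_i\gamma_ir_i^{M-P}\left[(1+1/r_i)^M-(1+1/r_i)^{M-P}\right]}{\sum_i\gamma_ir_i^{M-P}\left[(1+1/r_i)^M-1\right]},
\end{align}
where $\sum_i\gamma_ir_i^{-P}=(N-1)^{M-P}$ and $\sum_i\gamma_ir_i^{-k}=0$ for $1\leq k<P$. Since $1+1/r_i=N^{1/P}/\omega_i$, we obtain
\begin{align}
\kappa(\underline R_s)=\frac{\sum_i\gamma_ir_i^{M-P}}{\sum_i\gamma_ir_i^{M-P}\omega_i^{-M}} .
\end{align}
We have $\gamma_1\neq0$, because otherwise the $P-1$ homogeneous equations would force every $\gamma_i$ to vanish. The ratios $\gamma_i/\gamma_1$ do not depend on $M$, and $|r_i|<r_1$ for $i>1$. Thus, the term $i=1$ dominates both sums.
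\end{proof}

\section{Achievability Proof}\label{sec:ach}

The scheme has the structure of those in \cite{BU,HWS}: each database returns equally many sums for all subsets of messages of the same size. We obtain privacy from random changes of basis, as in \cite{SJcoll}.

\subsection{Motivating Example: $M=5$, $P=2$, $N=4$}

Let $L=48$ and $\cp=\{1,2\}$. Each database returns one sum for each of the $31$ nonempty subsets of the messages. For a nonempty $J\subseteq\{3,4,5\}$, each database has one sum supported on $J$, and three sums supported on $J$ together with $\{1\}$, $\{2\}$ or $\{1,2\}$. The undesired parts of these three sums are chosen to be the sums on $J$ at the other three databases, so the user can cancel them. This leaves $4\cdot24=96$ equations in the $96$ desired symbols. The rate is $\frac{96}{124}=\frac{3/4}{1-4^{-5/2}}$.

\subsection{General Achievable Scheme}

Let $\ell_1,\ldots,\ell_M$ be positive integers satisfying the recurrence of \cite{BU},
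\begin{align}\label{rec}
\sum_{i=0}^P\binom Pi\ell_{j+i}=N\ell_j,\qquad 1\leq j\leq M-P .
\end{align}
Define $g(k)=\sum_{s=1}^k\binom ks\ell_s$ and $h(k)=g(M)-g(M-k)$. Suppose that $L=Nh(P)/P$ is an integer and that $h(1)\leq L$. The queries are built as follows.

\begin{enumerate}
\item \textit{Query pattern:} For each nonempty $S\subseteq\{1,\ldots,M\}$, each database returns $\ell_{|S|}$ sums, each of which adds one linear form in $W_i$ for every $i\in S$. A database returns $g(M)$ sums, and $h(k)$ of them involve a given set of $k$ messages.

\item \textit{Undesired messages:} For each nonempty $J$ disjoint from $\cp$, form $N\ell_{|J|}$ sums on $J$ from previously unused symbols. Each database returns $\ell_{|J|}$ of them as they are. By (\ref{rec}), it also has exactly $(N-1)\ell_{|J|}$ sums whose support meets $\cp$ and equals $J$ outside $\cp$. Their undesired parts are the sums on $J$ returned by the other databases, each used once. This consumes $h(1)\leq L$ symbols of each undesired message.

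\item \textit{Desired messages:} Choose the forms in the desired messages so that two conditions hold. First, the desired parts of the $Nh(P)=PL$ sums that meet $\cp$ are linearly independent. Second, at each database, the $h(1)$ forms in each desired message are linearly independent.

\item \textit{Randomization:} Compose all forms in $W_i$ with a uniformly random invertible $L\times L$ matrix, chosen independently for each $i$.
\end{enumerate}

\subsection{Decodability, Privacy, and Calculation of the Achievable Rate}

We first check that step 3 is possible. The function $h$ is concave with $h(0)=0$. Hence, any $i$ desired messages occur in $Nh(i)\geq iL$ equations. By Hall's theorem, the determinant of the $PL\times PL$ system is a nonzero polynomial in the coefficients of the forms. Since $h(1)\leq L$, the second condition also holds outside the zero set of a nonzero polynomial. Over a large enough field, both conditions can be met together.

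For decodability, the user cancels the undesired parts and solves this system. For privacy, each database sees the fixed pattern of step 1, filled for each message with a uniformly random linearly independent $h(1)$-tuple of forms. These tuples are independent across messages, and their distribution does not depend on $\cp$.

For the rate, Vandermonde's identity and (\ref{rec}) give $g(k+P)=g(P)+Ng(k)$. Therefore, $\hat F(k)=g(k)+\frac{g(P)}{N-1}$ satisfies $\hat F(k+P)=N\hat F(k)$, and
\begin{align}\label{achrate}
\frac{PL}{Ng(M)}=\frac{\hat F(M)-\hat F(M-P)}{\hat F(M)-\hat F(0)}=\frac{1-\frac1N}{1-\hat F(0)/\hat F(M)} .
\end{align}
If $(1+z)^P=N$ and $c\in\mathbb C$, then $\ell_s=\mathrm{Re}(cz^s)$ solves (\ref{rec}) and has $\hat F(k)=\mathrm{Re}(c(1+z)^k)$. With $\omega=e^{2\pi\sqrt{-1}/P}$, take the real solution
\begin{align}
\ell_s=(N^{1/P}-1)^s+\eta\,\mathrm{Re}\left[(1-\omega^{-M})(N^{1/P}\omega-1)^s\right].
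\end{align}
At $\eta=0$, every $\ell_s$ is positive and $\frac{h(1)}{L}=\frac{P(1-N^{-1/P})}{N-1}<\frac{\ln N}{N-1}<1$. Both properties persist for small $\eta>0$. Rational solutions of (\ref{rec}) are dense among the real ones, and they can be scaled so that all $\ell_s$ and $L$ are integers. Hence, $C_s^P$ is at least (\ref{achrate}) evaluated at this solution, which gives
\begin{align}
\kappa(C_s^P)\geq N^{M/P}\frac{\hat F(0)}{\hat F(M)}=\frac{1+\eta\tau}{1-\eta\tau},\qquad \tau=1-\cos\frac{2\pi M}{P}.
\end{align}
This is at least $1$, and it exceeds $1$ unless $P$ divides $M$. The lower bound in Theorem~\ref{thm} follows.

\section{Converse Proof}\label{sec:conv}

We argue by contradiction. Section~\ref{sec:rec} attaches to any scheme a function $F$ which, like $\hat F$ above, determines the rate. Section~\ref{sec:limit} shows that, if the upper bound fails, then these functions have a limit that is an exponential times a bounded, non-constant factor. Section~\ref{sec:double} contains the main step, which derives infinitely many inequalities for this limit. Section~\ref{sec:end} shows that these inequalities force the factor to be constant.

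We write $\TC(X_{1:d}|E)=\sum_iH(X_i|E)-H(X_{1:d}|E)$ for the conditional total correlation. The following identities are verified by expanding into entropies:
\begin{align}
I(X_{1:d};Y|E)&=\sum_{i=1}^dI(X_i;Y|E)+\TC(X_{1:d}|Y,E)-\TC(X_{1:d}|E),\label{id1}\\
I(X;X'|E)-I(X;X'|Y,E)&=I(X;Y|E)+I(X';Y|E)-I(X,X';Y|E).\label{id2}
\end{align}
The quantity in (\ref{id2}) is symmetric in $X,X',Y$, and its absolute value is at most $H(Y|E)$. Similarly,
\begin{align}\label{id3}
I(X;X'|E)-I(X;X'|Y,E)-I(X;X'|Y',E)+I(X;X'|Y,Y',E)
\end{align}
is symmetric in $X,X',Y,Y'$.

\subsection{The Recursion and Its Slack}\label{sec:rec}

As in \cite{SJ,BU}, we make two simplifications.
\begin{enumerate}
\item We symmetrize the scheme. The user relabels the databases and the messages by independent uniform permutations, and tells each database its role and the labeling of the messages. This preserves privacy, reliability and $\sum_nH(A_n^{[\cp]}|Q_n^{[\cp]})$. Afterwards, $H(A_n^{[\cp]}|Q_n^{[\cp]},W_S)$ depends only on $|S|$, and we denote it by $u(|S|)$.

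\item We couple the queries for all demands. By privacy, we may draw $Q_1$ once, and then draw $Q_{2:N}^{[\cp]}$ for every $\cp$ from its conditional distribution given $Q_1$. Let $\cq$ be the collection of all these queries, which is independent of the messages. The answer of the first database is the same for all $\cp$, and we denote it by $A$.
\end{enumerate}

Define
\begin{align}
F(k)=\frac{PL}{N-1}-u(k),\qquad s(k)=F(k+P)-NF(k).
\end{align}
The function $F$ is nondecreasing, and $I(W_S;A|\cq)=F(|S|)-F(0)$. Since $u(M)=0$, the rate is at most
\begin{align}\label{rateF}
\frac{PL}{Nu(0)}=\frac{1-\frac1N}{1-F(0)/F(M)} .
\end{align}
The recursion used in \cite{SJ,BU} amounts to $s(k)\geq0$. We need to know what the slack $s(k)$ controls.

\begin{lemma}[Slack]\label{lem:slack}
If $S\cap\cp=\emptyset$ and $|S|=k$, then
\begin{align}
s(k)\geq I\big(A;A_{2:N}^{[\cp]}\,|\,W_S,\cq\big)+H\big(A_{2:N}^{[\cp]}\,|\,A,W_S,W_\cp,\cq\big).
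\end{align}
\end{lemma}

\begin{proof}
Write $A'=A_{2:N}^{[\cp]}$, and condition every term on $(W_S,\cq)$. Then,
\begin{align}
Nu(k)&\geq H(A)+H(A')\label{s1}\\
&=I(A;A')+H(W_\cp,A,A')\label{s2}\\
&=I(A;A')+PL+u(k+P)+H(A'|A,W_\cp),\label{s3}
\end{align}
where (\ref{s1}) follows from subadditivity, (\ref{s2}) from (\ref{reliab}), and (\ref{s3}) from the chain rule. Finally, $s(k)=Nu(k)-u(k+P)-PL$.
\end{proof}

\subsection{Passing to a Limit}\label{sec:limit}

We group messages into \emph{blocks} of two types, so that one block of each type together form a demand. The following definition records the only properties of a scheme that we use from now on.

Let $\mathcal I_m=\{1,\ldots,m\}\times\{1,2\}$. We call its elements blocks, and the second coordinate is the type. A \emph{pair} is a set $p$ consisting of one block of each type. For a function $G:\mathbb Z_{\geq0}^2\to\mathbb R$, we write $G(S)=G(i,j)$ if $S$ has $i$ blocks of type 1 and $j$ blocks of type 2.

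\begin{definition}
An $(m,\epsilon)$-model of $G$ consists of discrete random variables $K$, $A$, $B_a$ for $a\in\mathcal I_m$, and $A_p$ for all pairs $p\subseteq\mathcal I_m$, having finite entropy given $K$, together with a unit for measuring entropy, such that:
\begin{enumerate}
\item[(M1)] $\TC((B_a)_{a\in\mathcal I_m}|K)\leq\epsilon$;
\item[(M2)] $|I(B_S;A|K)-G(S)+G(\emptyset)|\leq\epsilon$ for all $S$;
\item[(M3)] $I(A;A_p|B_S,K)\leq\epsilon$ whenever $S\cap p=\emptyset$;
\item[(M4)] $H(A_p|A,B_p,K)+H(B_p|A,A_p,K)\leq\epsilon$ for all $p$.
\end{enumerate}
Here $B_S=(B_a)_{a\in S}$. We call $G$ \emph{realizable} if it has an $(m,\epsilon)$-model for all $m\geq1$ and $\epsilon>0$.
\end{definition}

By (M2), a realizable function is nondecreasing in each argument.

\begin{lemma}[Limit Profile]\label{lem:limit}
Suppose that the upper bound in Theorem~\ref{thm} fails for some $N$ and $\delta$. Then, there are $\beta\in[0,1]$ and a bounded, non-constant $\varphi:\mathbb Z\to\mathbb R$ such that
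\begin{align}\label{Gform}
G(i,j)=N^{\beta i+(1-\beta)j}\,\varphi(i-j)
\end{align}
is realizable.
\end{lemma}

\begin{proof}
By (\ref{rateF}), there is a sequence of schemes with $\frac MP\to\infty$ and $F(0)>(1+\delta)N^{-M/P}F(M)$. In particular, $F(0)>0$. For each of these schemes, let $\phi(k)=N^{-k/P}F(k)/F(0)$. Then,
\begin{align}\label{phi}
\phi(0)=1,\qquad \phi(M)<\frac1{1+\delta},\qquad \phi(k+P)-\phi(k)=\frac{s(k)}{N^{k/P+1}F(0)}\geq0 .
\end{align}
It follows that $b=M\bmod P$ is nonzero. Every $k\leq M$ has a $k'\equiv M\pmod P$ with $k\leq k'\leq M$ and $k'-k<P$. Since $F$ is nondecreasing, $0<\phi(k)\leq N\phi(k')\leq N\phi(M)\leq N$.

Next, we find a range in which the slack is negligible. Let $m=\lfloor\frac12\log_N\frac MP\rfloor$ and $k_{ij}=ib+j(P-b)$ for $0\leq i,j\leq m$. Note that $k_{ij}\leq mP$. For each $(i,j)$, the nonnegative differences $\phi((t+1)P+k_{ij})-\phi(tP+k_{ij})$ telescope over $0\leq t<\lfloor\frac MP\rfloor-m$, and their sum is at most $N$. By averaging and (\ref{phi}), some $t$ in this range satisfies
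\begin{align}\label{window}
\frac{s(tP+k_{ij})}{N^tF(0)}\leq\frac{N^{m+2}(m+1)^2}{\lfloor M/P\rfloor-m}\qquad\text{for all }0\leq i,j\leq m .
\end{align}
The right side tends to zero along the sequence.

Pass to a subsequence along which $b/P$ converges, say to $\beta$, and $\phi(tP+k_{ij})$ converges for every $(i,j)$. Since $k_{i+1,j+1}=k_{ij}+P$, (\ref{phi}) and (\ref{window}) show that the limit depends only on $i-j$. Call it $\varphi(i-j)$. This function is bounded. It is not constant, because (\ref{phi}) gives $\phi(tP)\geq1$ and $\phi(tP+b)\leq\phi(M)$, so that
\begin{align}
\varphi(0)\geq1>\frac1{1+\delta}\geq\varphi(1).
\end{align}
With $G$ as in (\ref{Gform}), we have $F(tP+k_{ij})/(N^tF(0))\to G(i,j)$.

It remains to construct models. Choose disjoint sets of messages: a set $S_0$ of size $tP$, $m$ blocks of size $b$ (type 1), and $m$ blocks of size $P-b$ (type 2). This is possible since $(t+m)P\leq M$. Let $K=(\cq,W_{S_0})$, let $B_a$ be the messages in block $a$, and let $A_p=A_{2:N}^{[\cp]}$, where $\cp$ is the union of the two blocks in $p$. Measure entropy in units of $N^tF(0)$, and keep any fixed number of blocks of each type. Then, (M1) holds with no error. The error in (M2) tends to zero by the convergence just shown. The errors in (M3) and (M4) tend to zero by Lemma~\ref{lem:slack}, (\ref{reliab}) and (\ref{window}).
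\end{proof}

\subsection{Conditioning on a Block and a Copy}\label{sec:double}

Let $\partial G(i,j)=G(i+1,j)-G(i,j)$. Conditioning a model on two blocks of type 1 turns $G$ into $G+2\partial G+\partial^2G$. The last term is due to the dependence between these two blocks given $A$. We will remove it by replacing one of the blocks with a copy.

We first need an inequality for general random variables. It says that conditioning on a typical member of a large independent family cannot reduce a mutual information by much.

\begin{lemma}[Averaging Inequality]\label{lem:avg}
Let $X$, $X'$, $E$ and $B_1,\ldots,B_{d^2}$ be random variables. Suppose that $\TC(B_{1:d^2}|E)$, $I(X;X'|E)$, and all the quantities $I(B_v;X,X'|E)$ are at most $\Gamma$. Then,
\begin{align}
\frac1{d^2}\sum_{v=1}^{d^2}\big[I(X;X'|E)-I(X;X'|B_v,E)\big]\leq\frac{2\Gamma}d .
\end{align}
\end{lemma}

\begin{proof}
We condition on $E$ throughout, and denote the $v$th summand by $\Delta_v$. Fix indices $v_1,\ldots,v_d$. Given $(X,X')$, draw $Y_1,\ldots,Y_d$ independently of each other and of $B_{1:d^2}$, where $Y_i$ has the conditional distribution of $B_{v_i}$. Then,
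\begin{align}
\Gamma&\geq I(Y_{1:d};X)+I(Y_{1:d};X')-I(Y_{1:d};X,X')\label{a1}\\
&\geq\sum_{i=1}^d\Delta_{v_i}-\TC(Y_{1:d})\label{a2}\\
&=\sum_{i=1}^d\Delta_{v_i}-\sum_{i=1}^dI(B_{v_i};Y_{1:i-1}).\label{a3}
\end{align}
Here, (\ref{a1}) follows from (\ref{id2}) and $I(X;X')\leq\Gamma$. For (\ref{a2}), we apply (\ref{id1}) to each of the three terms, use $\TC(Y_{1:d}|X,X')=0$, and recognize $\Delta_{v_i}$ by (\ref{id2}). Finally, (\ref{a3}) holds because $(Y_i,Y_{1:i-1})$ and $(B_{v_i},Y_{1:i-1})$ have the same distribution.

For fixed $v_1,\ldots,v_{i-1}$, we have
\begin{align}
\sum_{v=1}^{d^2}I(B_v;Y_{1:i-1})\leq I(B_{1:d^2};Y_{1:i-1})+\Gamma\leq I(X,X';Y_{1:i-1})+\Gamma\leq i\Gamma,
\end{align}
where the first and third steps follow from (\ref{id1}), and the second from data processing. Averaging (\ref{a3}) over independent uniform $v_1,\ldots,v_d$ gives $\frac1d\sum_v\Delta_v\leq\Gamma+\sum_{i=1}^d\frac{i\Gamma}{d^2}\leq2\Gamma$.
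\end{proof}

\begin{lemma}[Doubling]\label{lem:double}
If $G$ is realizable, then so is $G'=G+2\partial G$, that is,
\begin{align}
G'(i,j)=2G(i+1,j)-G(i,j).
\end{align}
\end{lemma}

\begin{proof}
Fix $m$. For an integer $d\geq1$ and $0<\epsilon\leq1$, take a $(2m+1+d^2,\epsilon)$-model of $G$. All information quantities below are conditioned on $K$. Let $U=\mathcal I_m$ and $U^+=\mathcal I_{2m}$. The blocks of type 1 outside $U^+$ consist of one block $v_0$ and a set $\mathcal V$ of $d^2$ further blocks. Define
\begin{align}
D=\big(A,B_U,(A_p)_{p\subseteq U}\big),\qquad D^+=\big(A,B_{U^+},(A_p)_{p\subseteq U^+}\big).
\end{align}
Let $Z$ be a copy of $B_{v_0}$ given $(K,D)$. That is, $(K,D,Z)$ has the distribution of $(K,D,B_{v_0})$, and $Z$ is independent of all variables of the model given $(K,D)$.

For $v\in\mathcal V\cup\{v_0\}$ and $S\subseteq U^+$, (M2) and the chain rule give
\begin{align}\label{incr}
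|I(B_v;A|B_S)-\partial G(S)|\leq2\epsilon .
\end{align}
Set $\Gamma=\partial G(2m,2m)+4m^2+4$, which depends on neither $d$ nor $\epsilon$. By (M1), (\ref{incr}) and (M4),
\begin{align}\label{gam1}
I(B_v;D^+)\leq I(B_v;B_{U^+})+I(B_v;A|B_{U^+})+4m^2\epsilon\leq\Gamma-1 .
\end{align}
Therefore, for any collection $X$ of variables of the model,
\begin{align}\label{gam2}
I(Z;X)\leq I(Z;D)=I(B_{v_0};D)\leq\Gamma-1 .
\end{align}
We also use the following consequence of (M4) and the bound stated after (\ref{id2}):
\begin{align}\label{swap}
I(Z;B_v|A,A_p,B_S)\leq I(Z;B_v|A,B_{S\cup p})+\epsilon .
\end{align}
Indeed, each of the two mutual informations is compared with the one conditioned on $(A,A_p,B_{S\cup p})$, and the two errors add up to at most $\epsilon$.

\medskip
\noindent\textit{Step 1: The copy is almost independent of a typical block.}
For $S\subseteq U^+$, (M1) implies $\TC(B_{\mathcal V}|B_S)\leq\epsilon$. Hence, (\ref{id1}) and (\ref{gam2}) give
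\begin{align}\label{step1}
\frac1{d^2}\sum_{v\in\mathcal V}I(Z;B_v|B_S)\leq\frac{I(Z;B_{\mathcal V}|B_S)+\epsilon}{d^2}\leq\frac\Gamma{d^2}.
\end{align}

\noindent\textit{Step 2: The same holds given the answer.}
For $S\subseteq U^+$, define
\begin{align}
\iota(S)=\frac1{d^2}\sum_{v\in\mathcal V}I(Z;B_v|A,B_S).
\end{align}
Let $p\subseteq U^+\setminus S$ be a pair. Then,
\begin{align}
I(Z;B_v|A,B_S)&-I(Z;B_v|A,A_p,B_S)\notag\\
&=I(Z;A_p|A,B_S)-I(Z;A_p|A,B_v,B_S)\label{p1}\\
&\leq I(Z,A;A_p|B_S)-I(Z,A;A_p|B_v,B_S)+\epsilon,\label{p2}
\end{align}
where (\ref{p1}) follows from the symmetry of (\ref{id2}), and (\ref{p2}) from the chain rule and (M3) for the set $S\cup\{v\}$.

We now apply Lemma~\ref{lem:avg} with $X=(Z,A)$, $X'=A_p$ and $E=(K,B_S)$. Its hypotheses hold: $\TC(B_{\mathcal V}|B_S)\leq\epsilon\leq\Gamma$; next, $I(Z,A;A_p|B_S)\leq\Gamma$ by (M3) and (\ref{gam2}); and
\begin{align}
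I(B_v;Z,A,A_p|B_S)\leq I(B_v;Z,D^+)=I(B_v;D^+)\leq\Gamma
\end{align}
by the definition of $Z$ and (\ref{gam1}). Averaging (\ref{p2}) over $v$ and using (\ref{swap}), we obtain
\begin{align}\label{peel}
\iota(S)\leq\iota(S\cup p)+\frac{2\Gamma}d+2\epsilon .
\end{align}

If $S\supseteq U$, then $I(Z;B_v|D,B_S)=0$, and $H(D|A,B_S)\leq m^2\epsilon$ by (M4). Thus, $\iota(S)\leq m^2\epsilon$ in this case. Now let $S\subseteq U$. Match each block of $U\setminus S$ with a distinct block of the other type in $U^+\setminus U$. This gives at most $2m$ disjoint pairs, whose union with $S$ contains $U$. Applying (\ref{peel}) to them in turn yields
\begin{align}\label{step2}
\iota(S)\leq4m\left(\frac\Gamma d+\epsilon\right)+m^2\epsilon .
\end{align}
Summing (\ref{step1}) and (\ref{step2}) over the $4^m$ subsets of $U$, we find one block $v\in\mathcal V$ such that
\begin{align}\label{good}
I(Z;B_v|B_S)+I(Z;B_v|A,B_S)\leq\xi\qquad\text{for all }S\subseteq U,
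\end{align}
where $\xi=4^m\big[\frac\Gamma{d^2}+4m(\frac\Gamma d+\epsilon)+m^2\epsilon\big]$.

\medskip
\noindent\textit{Step 3: The new model.}
Let $Y=(Z,B_v)$. Keep the variables $A$, $B_a$ for $a\in U$, and $A_p$ for $p\subseteq U$, and replace $K$ by $(K,Y)$. We check the four conditions. In any expression that involves only $Z$ and components of $D$, we may replace $Z$ by $B_{v_0}$.

For (M1), we have
\begin{align}
\TC(B_U|Y)&\leq\TC(B_U)+I(Y;B_U)\notag\\
&\leq\TC(B_U)+I(Z;B_U)+I(B_v;B_U)+I(Z;B_v|B_U)\leq3\epsilon+\xi .
\end{align}

For (M2), let $S\subseteq U$. By (\ref{id1}),
\begin{align}
I(Y;A|B_S)=I(Z;A|B_S)+I(B_v;A|B_S)+I(Z;B_v|A,B_S)-I(Z;B_v|B_S),
\end{align}
which is within $4\epsilon+\xi$ of $2\partial G(S)$ by (\ref{incr}) and (\ref{good}). Therefore,
\begin{align}
I(B_S;A|Y)=I(B_S;A)+I(Y;A|B_S)-I(Y;A)
\end{align}
is within $9\epsilon+2\xi$ of $G'(S)-G'(\emptyset)$.

For (M3), let $p\subseteq U\setminus S$. We use the symmetry of (\ref{id3}) in $A,A_p,Z,B_v$, and drop three nonpositive terms:
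\begin{align}
I(A;A_p|Y,B_S)&\leq I(A;A_p|Z,B_S)+I(A;A_p|B_v,B_S)\notag\\
&\quad+I(Z;B_v|B_S)+I(Z;B_v|A,A_p,B_S)\\
&\leq3\epsilon+2\xi,\label{m3}
\end{align}
where (\ref{m3}) follows from (M3) for the sets $S\cup\{v_0\}$ and $S\cup\{v\}$, together with (\ref{swap}) and (\ref{good}).

Finally, (M4) is preserved because conditioning does not increase entropy. We have constructed an $(m,9\epsilon+2\xi)$-model of $G'$. Since $\xi\to0$ as $d\to\infty$ and $\epsilon\to0$, the function $G'$ is realizable.
\end{proof}

\subsection{Completing the Converse}\label{sec:end}

Let $\sigma$ be the shift operator, $(\sigma\varphi)(k)=\varphi(k+1)$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $0<\alpha<1$, and let $\varphi:\mathbb Z\to\mathbb R$ be bounded. If $(\sigma-\alpha)^r\varphi\geq0$ everywhere for all $r\geq0$, then $\varphi$ is constant.
\end{lemma}

\begin{proof}
Write $\chi=\sigma-\alpha$. For $d\geq2$, the binomial theorem and its first two derivatives give
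\begin{align}
\sum_{r=0}^d\binom dr\big(r-d(1-\alpha)\big)^2\alpha^{d-r}\chi^r=\sigma^{d-2}\left[d^2\alpha^2(\sigma-1)^2+d\alpha\chi\right].
\end{align}
The left side maps $\varphi$ to a nonnegative function. Hence, $(\sigma-1)^2\varphi\geq-\frac1{d\alpha}\chi\varphi$ everywhere. Letting $d\to\infty$ shows that $\varphi$ is convex. A bounded convex function on $\mathbb Z$ is constant.
\end{proof}

Suppose now that the upper bound in Theorem~\ref{thm} fails, and take $G$, $\beta$ and $\varphi$ from Lemma~\ref{lem:limit}. Applying Lemma~\ref{lem:double} $r$ times shows that
\begin{align}
G_r(i,j)=N^{\beta i+(1-\beta)j}\,\big((2N^\beta\sigma-1)^r\varphi\big)(i-j)
\end{align}
is realizable for every $r\geq0$. Thus, $G_r$ is nondecreasing in each argument, and
\begin{align}
(N-1)\,G_r(i,j)=G_r(i+1,j+1)-G_r(i,j)\geq0 .
\end{align}
Since $i-j$ takes every integer value, Lemma~\ref{lem:rigid} applies with $\alpha=\frac12N^{-\beta}$. It shows that $\varphi$ is constant, which contradicts Lemma~\ref{lem:limit}. This completes the proof of Theorem~\ref{thm}.

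The same upper bound holds if (\ref{reliab}) is replaced by a probability of error that vanishes as $L\to\infty$. In that case, $\Lambda=H(W_\cp|A_{1:N}^{[\cp]},\cq)$ is $o(L)$ by Fano's inequality, and it is the same for all $\cp$ after symmetrization. Replace $PL$ by $PL-\Lambda$ in the definition of $F$. Then, Lemma~\ref{lem:slack} still holds, and the rate exceeds the right side of (\ref{rateF}) only by a factor that tends to one. For each $(M,P)$ in the proof of Lemma~\ref{lem:limit}, $F(0)$ is at least a fixed multiple of $L$, so we may choose the scheme with $\Lambda\leq F(0)/M$. The error in (M4) then grows by at most $1/M$, and the rest of the proof is unchanged.

\section{Conclusions}

We determined the leading term of the gain of the MPIR sum capacity over $1-\frac1N$. It equals $(1-\frac1N)N^{-M/P}$ as $\frac MP\to\infty$, uniformly in $P$ and with no restriction on the schemes. For fixed $P$ and $N$, the gap between the two bounds of \cite{BU} is therefore due, to leading order, to the converse alone, and nonlinear schemes cannot improve the coefficient attained by sums of symbols.

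The exact capacity remains open at fixed parameters with $M>2P$ and $P\nmid M$. Our results exclude the two natural formulas for it: $\frac{1-1/N}{1-N^{-M/P}}$ is always too small, and for fixed $P$ and $N$, $\bar R_s$ is too large once $M$ is large. Each use of Lemma~\ref{lem:double} requires exponentially more blocks than it returns, so our argument gives no practical value of $\mu_0$. The true rate at which $\kappa(C_s^P)$ approaches $1$ is also open.

\begin{thebibliography}{99}

\bibitem{Chor}
B.~Chor, E.~Kushilevitz, O.~Goldreich, and M.~Sudan. Private information retrieval. \emph{Journal of the ACM}, 45(6):965--981, 1998.

\bibitem{SJ}
H.~Sun and S.~A. Jafar. The capacity of private information retrieval. \emph{IEEE Trans. on Info. Theory}, 63(7):4075--4088, 2017.

\bibitem{BU}
K.~Banawan and S.~Ulukus. Multi-message private information retrieval: Capacity results and near-optimal schemes. \emph{IEEE Trans. on Info. Theory}, 64(10):6842--6862, 2018. arXiv:1702.01739.

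\bibitem{WHS22}
N.~Wang, A.~Heidarzadeh, and A.~Sprintson. Multi-message private information retrieval: A scalar linear solution. In \emph{Allerton Conference}, 2022. arXiv:2208.13237.

\bibitem{WHS25}
N.~Wang, A.~Heidarzadeh, and A.~Sprintson. A low-complexity scheme for multi-message private information retrieval. In \emph{CISS}, 2025. arXiv:2502.14054.

\bibitem{HWS}
A.~Heidarzadeh, N.~Wang, and A.~Sprintson. A linear programming approach to private information retrieval. In \emph{IEEE ISIT}, 2025. arXiv:2501.12286.

\bibitem{ZG}
Y.~Zhang and G.~Ge. Private information retrieval from MDS coded databases with colluding servers under several variant models. 2017. arXiv:1705.03186.

\bibitem{SZ}
R.~Sun and Y.~Zhang. The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers. 2026. arXiv:2610.37412.

\bibitem{IH}
M.~Issa and A.~Heidarzadeh. Private structured-subset retrieval. 2026. arXiv:2605.05160.

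\bibitem{ZY}
Z.~Zhang and R.~W. Yeung. On characterization of entropy function via information inequalities. \emph{IEEE Trans. on Info. Theory}, 44(4):1440--1452, 1998.

\bibitem{MMRV}
K.~Makarychev, Y.~Makarychev, A.~Romashchenko, and N.~Vereshchagin. A new class of non-Shannon-type inequalities for entropies. \emph{Communications in Information and Systems}, 2(2):147--166, 2002.

\bibitem{Matus}
F.~Mat\'u\v{s}. Infinitely many information inequalities. In \emph{IEEE ISIT}, 2007.

\bibitem{Tian}
C.~Tian. On the storage cost of private information retrieval. 2019. arXiv:1910.11973.

\bibitem{Feller}
W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume~II. Wiley, second edition, 1971.

\bibitem{SJcoll}
H.~Sun and S.~A. Jafar. The capacity of robust private information retrieval with colluding databases. \emph{IEEE Trans. on Info. Theory}, 64(4):2361--2370, 2018.

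\end{thebibliography}

\end{document}
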